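# Proof of long range order in boundary driven Heisenberg spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that boundary driving creates long range order in the steady state of an interacting quantum spin chain, as Prosen and Žnidarič conjectured from simulations. We treat the XXZ chain at any anisotropy $\Delta=\cosh\mu>1$, with matching boundary fields, coupled with arbitrary strength to one-spin baths of polarizations $\pm m=\pm\tanh\mu$. Its connected spin correlation at macroscopic distance is $4m^2F(x)[1-F(y)]$, where $F$ is the distribution function of a domain wall. We show that the wall remains spread over the whole chain in the thermodynamic limit. The same representation holds for all quantum group invariant Hamiltonians, integrable or not. For generic mirror symmetric ones at weak coupling we obtain $F(x)=x$, which gives the conjectured shape $x(1-y)$ together with its amplitude.

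---

A spin chain with finite range interactions has no long range order (LRO) in thermal equilibrium, since its correlations decay exponentially at every nonzero temperature [1]. This restriction does not apply to a chain held between two unequal reservoirs. Its non-equilibrium steady state (NESS) need not even be locally thermal [2].

Can reservoirs that touch only the two end spins order the whole chain? Following earlier numerical hints [3], Prosen and Žnidarič [4] conjectured that they generically do. In simulations of the easy-axis XXZ chain they found connected correlations that do not decrease with the length $n$. They suggested the limiting form $(\mu_{\rm L}-\mu_{\rm R})^2x(1-y)$ at sites $xn<yn$, where $\mu_{\rm L,R}$ are the bath potentials.

To our knowledge this order has not been proved for any choice of baths. The long range correlations of the open XY chain [5] vanish as $n\to\infty$. The exact solution of the maximally driven XXZ chain gives correlations of order $1/n$ at $\Delta=1$ [6,7], and a kink at the centre for $\Delta>1$ [6]. Two recent works are closer to ours. Senda *et al.* [8] found numerically that the weakly coupled, quantum group invariant XXZ chain has a NESS close to a function of the quantum group labels, and solved its Ising limit. They did not find LRO. Liu and Chen [9] found a delocalized interface in a boundary driven transverse field Ising chain. Their description is exact in the limit of vanishing field and dissipation at fixed length.

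Here we prove LRO in the thermodynamic limit at fixed couplings, for every $\Delta>1$, with baths matched to $\Delta$. The order comes from a domain wall whose position fluctuates on the scale $n$. This resembles the shock on the coexistence line of the asymmetric exclusion process [10], and it fits the picture of domains displaced by passing magnons [11]. The key observation is that suitable baths preserve the Temperley-Lieb algebra, so that the NESS is known exactly on that algebra.

Fix $\mu>0$ and put $\Delta=\cosh\mu$, $m=\tanh\mu$, $u=(1+m)/2$, $d=(1-m)/2$. The Hamiltonian is
$$
H=\sum_{j=1}^{n-1}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\Delta\sigma^z_j\sigma^z_{j+1}\right)+\sinh\mu\,(\sigma^z_1-\sigma^z_n). \tag{1}
$$
Up to a constant, $H=-4\Delta\sum_jP_j$, where $P_j$ projects sites $j,j+1$ onto $\sqrt d\,|{\uparrow\downarrow}\rangle-\sqrt u\,|{\downarrow\uparrow}\rangle$. These projectors obey $P_jP_{j\pm1}P_j=\kappa P_j$ with $\kappa=ud$. Together with the identity they generate the Temperley-Lieb algebra $\mathcal A$.

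At rate $\gamma$, the baths reset the first spin to $\rho_+$ and the last spin to $\rho_-$, where $\rho_\pm\propto e^{\pm\mu\sigma^z}$. Observables evolve with the Lindblad generator
$$
\mathcal LY=i[H,Y]+\gamma(E_{\rm L}Y-Y)+\gamma(E_{\rm R}Y-Y), \tag{2}
$$
where $E_{\rm L}Y=1\otimes{\rm tr}_1(\rho_+Y)$ and $E_{\rm R}Y={\rm tr}_n(\rho_-Y)\otimes1$. The left Lindblad operators are $\sqrt{\gamma u}\,\sigma_1^+$, $\sqrt{\gamma d}\,\sigma_1^-$ and $\frac12\sqrt\gamma\,\sigma_1^z$. The boundary field in (1) can be absorbed in the third one by adding an imaginary constant to it. The model is thus that of Ref. [4], with one more Lindblad operator at each end and with $\mu_{\rm L,R}=\pm\mu$ tied to $\Delta$.

The operators $\sigma_1^\pm$ and (1) generate the full matrix algebra, so the NESS $\rho$ is unique [12]. It is therefore invariant under the *mirror symmetry*, which reflects the chain and flips all spins. We shall also allow any Hermitian $H\in\mathcal A$ in (2). The NESS then means the long time average of the evolution started in $\rho_+^{\otimes n}$. In all cases $\rho$ commutes with $M=\frac12\sum_j\sigma^z_j$.

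Write $\langle Y\rangle={\rm tr}\,\rho Y$. Our subject is
$$
C(i,j)=\langle\sigma_i^z\sigma_j^z\rangle-\langle\sigma_i^z\rangle\langle\sigma_j^z\rangle .
$$
Define the wall position and its distribution function in the NESS by
$$
X=\frac12+\frac M{2N},\qquad N=\frac{mn}2,\qquad F_n(x)={\rm Prob}(X\le x).
$$
Below, $\lesssim$ hides constants that depend only on $\mu$. The constant $c>0$ in exponents may also depend on fixed parameters such as $x$.

**Theorem 1.** *For every Hermitian $H\in\mathcal A$ and every $\gamma>0$,*
$$
\frac1{n^2}\sum_{i<j}\Big|C(i,j)-4m^2F_n(\tfrac in)\big[1-F_n(\tfrac jn)\big]\Big|\lesssim\sqrt{\frac{\log n}n}. \tag{3}
$$

**Theorem 2.** *For the XXZ chain (1) and every $\mu>0$ there is $c_\mu>0$ such that, for all $\gamma>0$ and $0<x<1$,*
$$
\liminf_{n\to\infty}\ \min\{F_n(x),\,1-F_n(1-x)\}\ge\frac{c_\mu x^3}{(1+\gamma)^2}. \tag{4}
$$

Together these theorems establish LRO. In the mean sense of (3), $C(xn,yn)$ is bounded below by a positive constant times $x^3(1-y)^3$. In particular, the order parameter of Ref. [4], the average of $|C(i,j)|$ over $n/4\le j-i\le3n/4$, stays bounded away from zero. A third theorem, which gives $F_n(x)\to x$ at weak coupling, follows their proofs.

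We need some standard facts about the $U_q(sl_2)$ symmetry [13]. Let $q=e^{-\mu}$ and $[r]=(q^{-r}-q^r)/(q^{-1}-q)$. The algebra $\mathcal A$ is the commutant of $M$ and of
$$
S^+=\sum_jq^{-M_{<j}}\sigma_j^+q^{M_{>j}},\qquad S^-=(S^+)^\dagger,
$$
where $M_{<j}$ and $M_{>j}$ are the parts of $M$ on either side of $j$. The Hilbert space is the orthogonal sum $\bigoplus_SW_S\otimes V_S$, where $V_S$ is the multiplet of $q$-spin $S$, and $\mathcal A=\bigoplus_S{\rm End}(W_S)\otimes1$. We denote the projector onto $q$-spin $S$ by $\Pi_S$. The Casimir relation is
$$
(q^{-1}-q)^2S^-S^+=q^{2S+1}+q^{-2S-1}-q^{2M+1}-q^{-2M-1}. \tag{5}
$$

We label the states of a multiplet by $a=S+M$ and $b=S-M$. A state $|a,b\rangle$ may be pictured as a kink, with $a$ up spins followed by $b$ down spins [14]. Primes refer to the chain of sites $2,\dots,n$. The Clebsch-Gordan formulas (see, e.g., Ref. [8], with $q\to1/q$) read
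$$
\begin{aligned}
|a,b\rangle&=\cos\theta\,|{\uparrow}\rangle|a-1,b\rangle'+\sin\theta\,|{\downarrow}\rangle|a,b-1\rangle',\\
|a-1,b-1\rangle&=-\sin\theta\,|{\uparrow}\rangle|a-1,b\rangle'+\cos\theta\,|{\downarrow}\rangle|a,b-1\rangle',\\
\sin^2\theta&=q^{2a}\frac{1-q^{2b}}{1-q^{2a+2b}}\le q^{2a}.
\end{aligned} \tag{6}
$$
The second line is absent when $ab=0$. The mirror symmetry exchanges $a$ and $b$ and gives the formulas for the right end.

We can now determine the NESS on $\mathcal A$. We have $\rho_\pm^{\otimes n}=q^{\mp2M}/[2]^n$, and the spectrum of $M$ on each $V_S$ is symmetric. The two product states therefore restrict to the *same* faithful trace $\tau$ on $\mathcal A$. This is the Markov trace [15], with density $[2S+1]/[2]^n$ on $W_S$.

Direct calculation gives $E_{\rm L}P_1=E_{\rm R}P_{n-1}=\kappa$. Since $\mathcal A$ is spanned by $\mathcal A'$ and $\mathcal A'P_1\mathcal A'$ [15], $E_{\rm L}$ maps $\mathcal A$ onto $\mathcal A'$. The same holds at the right end. Moreover, $E_{\rm L}$ preserves expectations in $\rho_+^{\otimes n}$, and $E_{\rm R}$ preserves those in $\rho_-^{\otimes n}$. On $\mathcal A$, both maps are thus $\tau$-preserving conditional expectations, and hence orthogonal projections for the scalar product $\tau(Y^\dagger Z)$.

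It follows that $\mathcal L\mathcal A\subset\mathcal A$ and that $\tau(\mathcal LY)=0$ on $\mathcal A$. Evolving from $\rho_+^{\otimes n}$ gives the exact result
$$
\langle Y\rangle=\tau(Y)\qquad\text{for all }Y\in\mathcal A. \tag{7}
$$
Since $[2S+1]\lesssim q^{-2S}$, the weight $\tau(\Pi_S)$ is at most a constant times the probability that $M=S$ in $\rho_+^{\otimes n}$. By Hoeffding's inequality, for fixed $\varepsilon>0$ and large $n$,
$$
{\rm Prob}(|S-N|>\varepsilon n)\le e^{-cn}. \tag{8}
$$

*Proof of Theorem 1.* We use only (7) and $[\rho,M]=0$. There are at most $n$ values of $S$, so $\rho\le n\sum_S\Pi_S\rho\Pi_S$. Each $\Pi_S\rho\Pi_S$ is a direct sum over $M$ of positive operators on $W_S$. By (7) these operators add up to $[2S+1]/[2]^n$, so each is bounded by that number. Hence $\rho\lesssim nq^{-2S}/[2]^n$.

Let $\rho_k=\rho_+^{\otimes k}\otimes\rho_-^{\otimes(n-k)}$. The Cauchy-Schwarz inequality gives
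$$
S^-S^+\le n\sum_jq^{-2M_{<j}+2M_{>j}}\lesssim n[2]^n\sum_k\rho_k .
$$
Inserting this in (5) to bound $q^{-2S}$, we get the operator inequality
$$
\rho\lesssim n^2\sum_{k=0}^n\rho_k. \tag{9}
$$

Put $\chi_i=1$ if $X>i/n$ and $\chi_i=-1$ otherwise. For any real numbers $|c_{ij}|\le1$ consider
$$
Z=n^{-2}\sum_{i<j}c_{ij}\,(\sigma_i^z\sigma_j^z-m^2\chi_i\chi_j).
$$
In $\rho_k$ the spins are independent and $X$ has mean $k/n$. By the bounded differences inequality [16], both $X$ and $n^{-2}\sum c_{ij}\sigma_i^z\sigma_j^z$ are within $t$ of their means, except with probability $4e^{-cnt^2}$. When they are, $|Z|\lesssim t+1/n$.

Take $t$ to be a large multiple of $\sqrt{\log n/n}$. By (9), the exceptional event has probability at most $1/n$ in $\rho$, so $|\langle Z\rangle|\lesssim t$. Choosing the signs of the $c_{ij}$, we see that $\langle\sigma_i^z\sigma_j^z\rangle$ and $m^2\langle\chi_i\chi_j\rangle$ differ by $O(t)$ in mean absolute value. The same argument compares $\langle\sigma_i^z\rangle$ with $m\langle\chi_i\rangle$. Finally,
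$$
\langle\chi_i\rangle=1-2F_n(\tfrac in),\qquad\langle\chi_i\chi_j\rangle=1-2F_n(\tfrac jn)+2F_n(\tfrac in),
$$
which gives (3). ∎

The same concentration argument shows that, with probability tending to one, macroscopic blocks have magnetization $+m$ to the left of $X$ and $-m$ to its right. Intermediate values of the mean profile $m[1-2F_n(x)]$ arise only from averaging over the wall.

It remains to show that the wall is not pinned. For this we derive an equation for the joint statistics of $M$ and $\mathcal A$. Let $\Lambda_k$ project onto $M=k$, for $k\in n/2+\mathbb Z$, and define $G_k\in\mathcal A$ by
$$
\langle\Lambda_kY\rangle=\tau(G_kY),\qquad Y\in\mathcal A .
$$
Then $G_k\ge0$, and (7) says that $\sum_kG_k=1$.

Removing a spin or adding one changes $S$ by $\pm\frac12$. Hence, on $\mathcal A$ and for $\lambda={\rm L,R}$,
$$
E_\lambda=\sum_{\delta=0,\pm1}E_\lambda^\delta,\qquad E_\lambda^\delta Y=\sum_S\Pi_{S+\delta}E_\lambda(\Pi_SY).
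$$
Each $E_\lambda^\delta$ is a contraction in operator norm. Consider sequences $\zeta=(\zeta_k)$ in $\mathcal A$, with scalar product $(\zeta,\zeta')=\sum_k\tau(\zeta_k^\dagger\zeta'_k)$ and norm $\|\cdot\|_2$. Set
$$
(\mathbb E_{\rm L}\zeta)_k=\sum_\delta E_{\rm L}^\delta\zeta_{k-\delta},\qquad(\mathbb E_{\rm R}\zeta)_k=\sum_\delta E_{\rm R}^\delta\zeta_{k+\delta}.
$$
If we relabel the components $\Pi_S\zeta_k$ by $b=S-k$ in place of $k$, then $\mathbb E_{\rm L}$ becomes $E_{\rm L}$ applied entry by entry. The same is true of $\mathbb E_{\rm R}$ with $a=S+k$. Thus $\mathbb E_\lambda$ and $\nabla_\lambda=1-\mathbb E_\lambda$ are orthogonal projections. In particular, the $E^\delta_\lambda$ are also contractions in the $\tau$-norm. The operator
$$
\mathbb L=i[H,\cdot\,]-\gamma(\nabla_{\rm L}+\nabla_{\rm R})
$$
commutes with translations in $k$.

**Lemma.** *Fix $\varepsilon>0$. For large $n$ and every $\zeta$ supported in $|k|\le N-\varepsilon n$,*
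$$
|(G,\mathbb L\zeta)|\le\gamma e^{-cn}\max_k\|\zeta_k\| . \tag{10}
$$

*Proof.* Stationarity gives $\langle\mathcal L\sum_k\Lambda_k\zeta_k\rangle=0$. It therefore suffices to prove, for $Y\in\mathcal A$ with $\|Y\|\le1$, that
$$
\langle E_{\rm L}(\Lambda_kY)\rangle=\sum_\delta\langle\Lambda_{k+\delta}E^\delta_{\rm L}Y\rangle+O(e^{-cn}). \tag{11}
$$
The right end is treated in the same way.

Both $\langle\cdot\rangle$ and $\langle E_{\rm L}\,\cdot\rangle$ restrict to $\tau$ on $\mathcal A$. By (8), the sectors of $Y$ with $S<N-\varepsilon n/2$ contribute $O(e^{-cn})$ to either side of (11).

For each remaining sector put $\beta=S-k$, so that $\Lambda_k\Pi_S=1_{b=\beta}\Pi_S$. In each two-dimensional block of (6), the eigenbases of $b$ and $b'$ differ by the rotation $\theta$. Hence
$$
\|(1_{b=\beta}-1_{b'=\beta})\Pi_S\|\le q^{2S-\beta-1}.
$$
This is exponentially small because $2S-\beta=S+k\ge\varepsilon n/2$.

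In $E_{\rm L}(1_{b=\beta}\Pi_SY)$ we may therefore replace $b$ by $b'$. The projector $1_{b'=\beta}$ does not act on site 1, so it can be taken outside $E_{\rm L}$. We then replace $b'$ by $b$ again, using the same bound in the sectors $S+\delta$. Since $1_{b=\beta}\Pi_{S+\delta}=\Lambda_{k+\delta}\Pi_{S+\delta}$, summing over $S$ gives (11). ∎

*Proof of Theorem 2.* By monotonicity and mirror symmetry it is enough to bound $F=F_n(x)$ for fixed $x<\frac12$. We first show that a small $F$ forces a small gradient of a smoothed $G$. We then use the energy current to show that this gradient cannot be small.

Put $K=(1-2x)N$ and $\ell=\lfloor xN/4\rfloor$. Then $K+8\ell\le N$ and ${\rm Prob}(|M|\ge K)=2F$. The sequence $w_k=\sum_{|r|\le\ell}G_{k+r}$ satisfies
$$
0\le w_k\le1,\qquad\sum_kw_k=2\ell+1,\qquad\sum_{|k|\ge K+\ell}\tau(w_k)\lesssim\ell F. \tag{12}
$$
By translation invariance of $\mathbb L$, the bound (10) also holds with $w$ in place of $G$, for $\zeta$ supported in $|k|\le K+5\ell$.

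Let $\psi_k$ equal 1 for $|k|\le K+4\ell$, decrease linearly to 0 at $|k|=K+5\ell$, and vanish beyond. Put $v=\psi w$ and take $\zeta=\psi^2w$. The Hamiltonian term vanishes because $\tau$ is a trace. For the other terms we use the localization identity
$$
{\rm Re}\,(w,\nabla_\lambda\psi^2w)=\|\nabla_\lambda v\|_2^2+\tfrac12\big(w,[\psi,[\psi,\nabla_\lambda]]w\big).
$$
The double commutator connects only neighbouring values of $k$. Its entries have norm at most $\ell^{-2}$ and vanish outside the ramps of $\psi$. Since $\tau(w_k^2)\le\tau(w_k)$, (12) gives
$$
\|\nabla_{\rm L}v\|_2^2+\|\nabla_{\rm R}v\|_2^2\lesssim F/\ell+e^{-cn}. \tag{13}
$$

For the second step let $Q=-\frac{i\Delta}2\sum_{j=1}^{n-2}[P_j,P_{j+1}]$, a multiple of the energy current. The Temperley-Lieb relations give
$$
[P_j+P_{j+1},[P_j,P_{j+1}]]=2\kappa(P_{j+1}-P_j).
$$
The terms of $[H,Q]$ with three distinct generators cancel in pairs by the Jacobi identity. Using $4\Delta^2\kappa=1$, we find
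$$
i[H,Q]=B_{\rm L}-B_{\rm R},\qquad B_{\rm L}=P_1-\kappa,\quad B_{\rm R}=P_{n-1}-\kappa, \tag{14}
$$
and $E_\lambda B_\lambda=0$. Also $\|Q-E_\lambda Q\|\lesssim1$. Finally $\tau(Q^2)\lesssim n$, because $Q$ is a sum of centred local terms in a product state.

Put $T_\lambda=-\sum_\delta\delta\,E^\delta_\lambda B_\lambda$. The definition of $E_\lambda^\delta$ gives
$$
\tau(T_\lambda)=\tau(SB_\lambda)-\tau(S\,E_\lambda B_\lambda)=\tau(SB_\lambda).
$$
On the range of $P_1$, the $q$-spin equals that of the other $n-2$ sites, and likewise for $P_{n-1}$. Hence $\tau(T_\lambda)=\kappa(\bar S_{n-2}-\bar S_n)$, where $\bar S_n$ is the mean of $S$ under $\tau$ for $n$ sites. Under $\tau$, adding a spin raises the $q$-spin $S'$ with conditional probability $[2S'+2]/([2][2S'+1])\ge u$. Each added spin thus increases the mean by at least $m/2$, and
$$
\tau(T_{\rm L})=\tau(T_{\rm R})\le-\kappa m. \tag{15}
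$$
This overlap is the counterpart of the one that makes spin transport ballistic at nonzero magnetization [17].

Let $\varphi_k$ be odd, equal to $k$ for $|k|\le K+2\ell$, decreasing linearly to 0 at $k=K+3\ell$, and zero beyond. Apply (10) for $w$ to $\zeta=\varphi Q$. On the support of $\mathbb L\zeta$ we have $w=v$. Use (14) and split each $\varphi B_\lambda$ with $1=\mathbb E_\lambda+\nabla_\lambda$. This gives
$$
\begin{aligned}
\big(v,\mathbb E_{\rm L}\varphi B_{\rm L}-\mathbb E_{\rm R}\varphi B_{\rm R}\big)={}&\gamma\sum_\lambda(\nabla_\lambda v,\nabla_\lambda\varphi Q)-(\nabla_{\rm L}v,\varphi B_{\rm L})\\
&+(\nabla_{\rm R}v,\varphi B_{\rm R})+O(\gamma e^{-cn}).
\end{aligned} \tag{16}
$$

Consider the left side. Because $E_{\rm L}B_{\rm L}=0$,
$$
(\mathbb E_{\rm L}\varphi B_{\rm L})_k=\sum_\delta(\varphi_{k-\delta}-\varphi_k)E^\delta_{\rm L}B_{\rm L}.
$$
This equals $T_{\rm L}$ for $|k|\le K+\ell$ and has norm $\lesssim n/\ell$ elsewhere. Similarly, $(\mathbb E_{\rm R}\varphi B_{\rm R})_k=-T_{\rm R}$ for $|k|\le K+\ell$, with the same bound elsewhere. By (12), the left side of (16) equals
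$$
(2\ell+1)\,\tau(T_{\rm L}+T_{\rm R})+O(nF).
$$

On the right side, $\|\varphi B_\lambda\|_2^2\lesssim n^3$. Furthermore,
$$
(\nabla_{\rm L}\varphi Q)_k=\varphi_k(Q-E_{\rm L}Q)-\sum_\delta(\varphi_{k-\delta}-\varphi_k)E_{\rm L}^\delta Q,
$$
and similarly at the right end. Thus $\|\nabla_\lambda\varphi Q\|_2^2\lesssim n^3+n(n+n^2/\ell)\lesssim n^3$. Combining (13), (15) and (16), we obtain
$$
\ell\lesssim nF+(1+\gamma)\,n^{3/2}\big(\sqrt{F/\ell}+e^{-cn}\big).
$$
Divide by $n$ and use $F\le\sqrt{F/x}$. The result is $x\lesssim(1+\gamma)\sqrt{F/x}+o(1)$, which proves (4). ∎

Integrability entered only through (14). At weak coupling we can do without it and also determine $F_n$ in the limit.

**Theorem 3.** *For each $n$ let $H\in\mathcal A$ be Hermitian and mirror symmetric, with each eigenspace a single $q$-spin multiplet. Let $\rho$ be any limit point of the NESS as $\gamma\to0$. Then $F_n(x)\to x$ for $0\le x\le1$, and*
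$$
\frac1{n^2}\sum_{i<j}\Big|C(i,j)-4m^2\,\frac in\Big(1-\frac jn\Big)\Big|\to0 . \tag{17}
$$

For small driving $4m^2\simeq(\mu_{\rm L}-\mu_{\rm R})^2$, so (17) is the form suggested in Ref. [4].

Mirror symmetry only splits each $W_S$ into an even and an odd block. The spectral hypothesis therefore holds on an open dense set of full measure among mirror symmetric Hamiltonians in $\mathcal A$. For example, a dimerized chain $\sum_jJ_jP_j$ of even length, which contains a staggered field, satisfies it after an arbitrarily small generic symmetric perturbation. We have not proved the hypothesis for the unperturbed chain (1).

*Proof.* The limit state obeys (7) and commutes with $H$ and $M$. It is therefore a mixture of their joint eigenvectors. Every function $f(a,b)$ commutes with $H$, so stationarity gives
$$
\langle(E_{\rm L}+E_{\rm R}-2)f\rangle=0. \tag{18}
$$
In a given eigenvector, let $p$ be the probability that $S'=S-\frac12$. It is constant on the multiplet, because $S'\in\mathcal A$. The mirror symmetry maps the multiplet to itself, so the corresponding probability at the right end is also $p$.

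By (6), the expectation of $E_{\rm L}f$ in this eigenvector is the mean of $f$ after two random moves. The first removes spin 1 and the second adds a fresh spin. Each move is of one of two types, of the kind found in $q$-weighted Robinson-Schensted insertion [18]:

- U: $a\to a+1$ with probability $1-q^{2a+2}$, and otherwise $b\to b+1$.
- D: $a\to a-1$ with probability $1-q^{2a}$, and otherwise $b\to b-1$.

The first move is D with probability $p$ and U otherwise. Using $d=q^2u$, one finds that the second is U with probability $u$ and D with probability $d$. These probabilities are correct up to $O(q^{4S})$. By (8), such errors are exponentially small on average. We omit them below, along with the exponentially rare values of $S$.

Introduce the corrected wall coordinate
$$
\xi=M+h(a)-h(b),\qquad h(a)=\sum_{r=1}^a\frac{q^{2r}}{1-q^{2r}} .
$$
The function $h$ is bounded, so $\xi-M=O(1)$. In a U move the mean increment of $\xi$ is
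$$
(1-z)\Big(\frac12+\frac z{1-z}\Big)-\frac z2=\frac12,\qquad z=q^{2a+2}.
$$
The change of $h(b)$ contributes only $O(q^{4S})$. Likewise, a D move has mean increment $-\frac12$, except at $a=0$, where it is $+\frac12$.

The left reset thus changes $\xi$ on average by $\frac12(1-2p+m)+\pi_{\rm L}$. Here $\pi_{\rm L}\ge0$ is the mean number of D moves made at $a=0$, and it vanishes unless $a\le1$ initially. The right reset gives $-\frac12(1-2p+m)-\pi_{\rm R}$, with $\pi_{\rm R}\ge0$ supported on $b\le1$. The total drift is $\pi_{\rm L}-\pi_{\rm R}$.

Let $V$ be the sum of the mean square increments of $\xi$ at the two ends. A reset at an end whose label ($a$ on the left, $b$ on the right) is of order $n$ contributes $pd+(1-p)u\ge d$. At least one end is of this kind, so $V\ge d$. When both are, $V=1-m(2p-1)$.

Take $f=\phi(\xi/N)$ in (18), with $\phi$ smooth. Taylor's formula gives
$$
N\langle\phi'(\xi/N)(\pi_{\rm L}-\pi_{\rm R})\rangle+\tfrac12\langle\phi''(\xi/N)V\rangle=O(1/N). \tag{19}
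$$
By (8), $\xi/N$ tends to $-1$ on the support of $\pi_{\rm L}$ and to $+1$ on that of $\pi_{\rm R}$. The choice $\phi(t)=t^2$ shows that $N\langle\pi_\lambda\rangle$ is bounded. The choice $\phi(t)=t$ shows that $N\langle\pi_{\rm L}-\pi_{\rm R}\rangle\to0$.

Pass to a subsequence along which $N\langle\pi_\lambda\rangle\to J$. Then (19) gives
$$
\langle\phi''(\xi/N)V\rangle\to2J\int_{-1}^1\phi''(t)\,{\rm d}t .
$$
So the law of $\xi/N$, weighted by $V$, tends to a multiple of Lebesgue measure on $[-1,1]$. Since $V\ge d$, every limit of the unweighted law is supported on $[-1,1]$ and has no mass at the endpoints.

Finally take $f=S\,\phi(\xi/N)$, with $\phi$ supported inside $(-1,1)$. There $\xi$ has no drift, while $S$ has total drift $m-(2p-1)$. Equation (18) gives
$$
\langle\phi(\xi/N)(2p-1-m)\rangle=O(1/N).
$$
Inside $(-1,1)$, the weight $V$ may therefore be replaced by the constant $1-m^2$. Every limit law of $\xi/N$ is thus uniform on $[-1,1]$, and $F_n(x)\to x$. The proof of Theorem 1 applies to the limit state and gives (17). ∎

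In summary, two one-spin baths produce LRO in the easy-axis XXZ chain at every bath strength, and the order survives the limit $n\to\infty$. The NESS is not described by a smooth field of local potentials. Its magnetization is that of two oppositely polarized domains with a random boundary. At weak coupling this boundary is uniformly distributed for generic mirror symmetric, quantum group invariant Hamiltonians.

These results do not settle the conjecture of Ref. [4] in full generality. The identity (7) requires the reset baths, the boundary field and the relation $\Delta=\cosh\mu$, and we make no claim about a transition at $\Delta<1$. Extending the proof to other baths, and proving $F_n(x)\to x$ at finite $\gamma$, remain open.

---

[1] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[2] G. T. Landi, D. Poletti and G. Schaller, Rev. Mod. Phys. **94**, 045006 (2022).

[3] G. Benenti, G. Casati, T. Prosen, D. Rossini and M. Žnidarič, Phys. Rev. B **80**, 035110 (2009).

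[4] T. Prosen and M. Žnidarič, Phys. Rev. Lett. **105**, 060603 (2010); arXiv:1005.4064.

[5] T. Prosen and I. Pižorn, Phys. Rev. Lett. **101**, 105701 (2008).

[6] T. Prosen, Phys. Rev. Lett. **107**, 137201 (2011).

[7] B. Buča and T. Prosen, J. Stat. Mech. (2016) 023102.

[8] S. Senda, T. Sunami, Y. Matsumoto and A. Sugita, arXiv:2409.09411.

[9] X. Liu and S. Chen, arXiv:2609.28994.

[10] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, J. Phys. A **26**, 1493 (1993); G. Schütz and E. Domany, J. Stat. Phys. **72**, 277 (1993).

[11] S. Gopalakrishnan and R. Vasseur, Phys. Rev. Lett. **122**, 127202 (2019).

[12] D. E. Evans, Commun. Math. Phys. **54**, 293 (1977); T. Prosen, Phys. Scr. **86**, 058511 (2012).

[13] M. Jimbo, Lett. Math. Phys. **11**, 247 (1986); V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990).

[14] F. C. Alcaraz, S. R. Salinas and W. F. Wreszinski, Phys. Rev. Lett. **75**, 930 (1995).

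[15] V. F. R. Jones, Invent. Math. **72**, 1 (1983).

[16] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[17] X. Zotos, F. Naef and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997).

[18] N. O'Connell and Y. Pei, Electron. J. Probab. **18**, no. 95 (2013).
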